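\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\treepi}{\operatorname{tree-\pi}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\MWIS}{\textup{\textsc{MWIS}}}
\newcommand{\CMSO}{\mathsf{CMSO}_2}

\title[Sparse induced subgraphs and induced packing treewidth]{Sparse induced subgraphs in graphs of\\ bounded induced packing treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph has small induced $\cH$-packing treewidth if it has a tree decomposition in which no bag meets many pairwise anticomplete induced copies of graphs from $\cH$. Bodlaender, Fomin, and Korhonen [SODA 2026] asked whether \textsc{Max Weight Independent Set} (\MWIS) is polynomial-time solvable when this parameter is bounded, for $\cH=\{P_3\}$ and for the family of all cycles. We settle both parts of the question and go further.
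\begin{itemize}
\item For $P_3$ the answer is yes. In fact, one can find in polynomial time a maximum-weight induced subgraph of bounded treewidth with any fixed $\CMSO$ property. This extends the theorem of Bodlaender, Fomin, and Korhonen from $P_2$ to $P_3$.
\item For every path, \MWIS{} can be solved in quasipolynomial time. This was known for paths on at most four vertices.
\item If $\cH$ consists of connected graphs that are not paths, such as cycles, then \MWIS{} is NP-hard already at width two.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Dynamic programming over a tree decomposition does not need small bags. It needs a short list of the ways in which an optimal solution can meet each bag. For \MWIS, such lists exist when bags have bounded independence number~\cite{Yolov,DMS}. Yolov~\cite{Yolov} showed that they also exist when no bag meets many edges of an induced matching.

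Nikabadi and Rz\k{a}\.zewski~\cite{NR1} placed both conditions in one framework. Let $\cH$ be a family of graphs. For $B\subseteq V(G)$, let $\pi_\cH(G,B)$ be the largest number of pairwise anticomplete induced copies of members of $\cH$ that all meet $B$. The \emph{$\cH$-packing number} of a tree decomposition is the maximum of $\pi_\cH(G,B)$ over its bags $B$. The least such number is the \emph{induced $\cH$-packing treewidth} $\treepi_\cH(G)$. The choices $P_1$ and $P_2$ give tree-independence number and induced matching treewidth.

Fix an integer $r$ and a $\CMSO$ sentence $\psi$. In $(\tw\le r,\psi)$-\MWIS{} we seek a maximum-weight set $F\subseteq V(G)$ such that $G[F]$ has treewidth at most $r$ and satisfies $\psi$. Special cases include \MWIS, \textsc{Feedback Vertex Set}, \textsc{Even Cycle Transversal}, and \textsc{Longest Induced Path}. Confirming a conjecture of Lima et al.~\cite{Lima}, Bodlaender, Fomin, and Korhonen~\cite{BFK} solved this problem in polynomial time for bounded $\treepi_{P_2}$. They then raised the question that motivated the framework.

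\begin{question}[Bodlaender, Fomin, and Korhonen~\cite{BFK}]\label{q:bfk}
Can \MWIS{} be solved in polynomial time, given a tree decomposition of bounded $P_3$-packing number? Can it be, given one of bounded packing number for the family of all cycles?
\end{question}

Partial answers appear in~\cite{NR1}. There, \MWIS{} is solved in time $n^{O(\log^2n)}$ for bounded $\treepi_{P_4}$. For longer paths and for cycles, that paper gives a quasipolynomial-time approximation scheme (QPTAS) and a subexponential algorithm. For bounded $\treepi_{P_3}$, it gives a QPTAS for the unweighted, hereditary cases of $(\tw\le r,\psi)$-\MWIS. The structural results of~\cite{NR2} yield polynomial algorithms for every path, provided that an induced biclique is also excluded. They also show that $\treepi_{P_3}$ is incomparable with sim-width.

\subsection{Our results}

\subsubsection*{Three-vertex paths}
For $d\ge1$, let $\cW_d$ be the family of connected graphs with at most $3d$ vertices and independence number greater than $d$. Thus $\cW_1=\{P_3\}$. Our main result answers the first part of Question~\ref{q:bfk}, for the whole family of problems above.

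\begin{theorem}\label{thm:main}
Fix $d,k\ge1$, $r\ge0$, and a $\CMSO$ sentence $\psi$. Then $(\tw\le r,\psi)$-\MWIS{} can be solved in polynomial time on graphs $G$ with $\treepi_{\cW_d}(G)\le k$, and in particular on those with $\treepi_{P_3}(G)\le k$. No decomposition is needed as input. For \MWIS{} the running time is $2^{O(k^2)}n^{O(k)}$, with hidden constants depending only on $d$.
\end{theorem}

Since $\treepi_{P_3}\le\treepi_{P_2}$, this contains the polynomial-time theorem of~\cite{BFK}. It also contains the polynomial-time solvability of \MWIS~\cite{BM} and \textsc{Feedback Vertex Set}~\cite{PPR22} in $kP_3$-free graphs. The exponent $O(k)$ is optimal under the Exponential Time Hypothesis, which rules out time $f(k)n^{o(k)}$ already on graphs covered by $k$ cliques~\cite[Chapter~14]{Cygan}.

\subsubsection*{Containers}
The main tool is a covering theorem. Given $d$ and $B$, call a vertex set \emph{clean} if each of its components that meets $B$ has independence number at most $d$.

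\begin{theorem}\label{thm:containers}
Fix $d\ge1$ and $r\ge0$. Given $G$, $B$, and $k\ge1$ with $\pi_{\cW_d}(G,B)\le k$, one can compute in time $n^{O(k)}$ a family $\mathcal Y$ of clean sets with the following property. For every $F\subseteq V(G)$ with $\tw(G[F])\le r$, some $Y\in\mathcal Y$ satisfies $|F\setminus Y|=O(k)$.
\end{theorem}

The container lemma of~\cite{NR1} produces $n^{O(\log n)}$ sets and applies to independent sets. Polynomial families were known for independent sets when $d=1$ and $B=V(G)$~\cite{BM,GLMN}. They descend from the argument of Farber and Alekseev~\cite{Farber,Alekseev}, which restarts a greedy scan at its last failure, and we use that idea as well. The new difficulty is that the hypothesis controls nothing away from $B$.

\subsubsection*{Longer paths, and everything else}
Two further results place Theorem~\ref{thm:main} in a classification.

\begin{theorem}\label{thm:paths}
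For all fixed $t$ and $k$, \MWIS{} can be solved in time $n^{O(\log^2n)}$ on graphs $G$ with $\treepi_{P_t}(G)\le k$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $\cH$ be the family of connected graphs that are not paths. \textsc{Max Independent Set} is NP-hard on graphs given with a path decomposition of $\cH$-packing number at most $2$.
\end{theorem}

Theorem~\ref{thm:hard} answers the second part of Question~\ref{q:bfk} negatively, unless $\mathrm P=\mathrm{NP}$. Its construction is a variant of the one of Bonnet and Chang~\cite{BC}, and the separation argument is that of Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPR}. Our contribution there is only the connection to packing treewidth. Together, the three algorithmic statements give the following.

\begin{corollary}\label{cor:classification}
Let $\cH$ be a family of connected graphs. If $\cH$ contains no path, then \MWIS{} is NP-hard on graphs with $\treepi_\cH\le2$. Otherwise, on every class of bounded $\treepi_\cH$ it can be solved in quasipolynomial time, and in polynomial time if $\cH$ contains a path on at most three vertices.
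\end{corollary}

We do not obtain polynomial time for $P_t$ with $t\ge4$. Such a result for all $t$ would include \MWIS{} in $P_t$-free graphs.

\subsubsection*{Coloring}
List coloring with any fixed number of colors is polynomial in $kP_3$-free graphs~\cite{CHS}. Unlike the problems above, it does not remain tractable in our setting.

\begin{proposition}\label{prop:coloring}
\textsc{List 4-Coloring} is NP-hard on graphs with $\treepi_{P_3}\le30$.
\end{proposition}

\section{Preliminaries}

\subsubsection*{Graphs}
We identify a vertex set with the subgraph it induces. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them; otherwise they \emph{touch}. For $S,B\subseteq V(G)$, let $S^B$ be the union of the components of $S$ that meet $B$. In a tree decomposition $(T,\beta)$, the nodes whose bags meet a connected set $C$ form a subtree, denoted by $T_C$.

\subsubsection*{Decompositions and separators}
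We use three known results.

\begin{lemma}[Nikabadi and Rz\k{a}\.zewski~\cite{NR1}]\label{lem:compute}
Let $\cH\ne\emptyset$ be a fixed finite family of connected graphs. If $\treepi_\cH(G)\le k$, then a tree decomposition of $\cH$-packing number at most $8k$ can be computed in time $2^{O(k^2)}n^{O(k)}$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~7.19]{Cygan}}]\label{lem:bag}
For every tree decomposition of $G$ and every $X\subseteq V(G)$, some bag $B$ is such that each component of $X\setminus B$ has at most $|X|/2$ vertices.
\end{lemma}

\begin{lemma}[Gy\'arf\'as~\cite{Gyarfas}; see~\cite{NR2}]\label{lem:gyarfas}
For every connected graph $D$ and $b\in V(D)$, there is an induced path $P$ starting at $b$ such that each component of $D-N[P]$ has at most $|V(D)|/2$ vertices.
\end{lemma}

\subsubsection*{Types}
A \emph{boundaried graph} has some of its vertices marked with distinct labels. \emph{Gluing} two such graphs identifies equally labelled vertices.

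\begin{lemma}[\cite{Courcelle,BPT}]\label{lem:types}
Fix a $\CMSO$ sentence $\varphi$ and a finite set of labels. Boundaried graphs can be partitioned into finitely many \emph{types} so that the type of a graph determines whether it satisfies $\varphi$, and the type resulting from gluing, or from changing or removing labels, is determined by the types of the arguments.
\end{lemma}

\section{Clean containers}\label{sec:containers}

This section proves Theorem~\ref{thm:containers}. Throughout, $\pi_{\cW_d}(G,B)\le k$, we put $h=3d$, and hidden constants depend only on $d$ and $r$.

A set is \emph{narrow} if its independence number is at most $d$. An \emph{obstacle} is a connected set that meets $B$ and is not narrow. So a set is clean exactly when it contains no obstacle. A set is \emph{sparse} if its treewidth is at most $r$. A sparse set is $(r+1)$-colorable, and any $m$ of its vertices span at most $rm$ edges. In particular, a narrow sparse set has at most $(r+1)d$ vertices.

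We clean the graph one distance layer at a time, starting from $B$. Suppose that the ball $A$ of radius $j$ around $B$ is already clean.
\begin{enumerate}
\item[Step 1.] We prune $A$ so that it stays clean when the unknown set $F$ is added to it (Lemma~\ref{lem:prune}).
\item[Step 2.] We choose a subset of the next layer that contains all vertices of $F$ in that layer and keeps the ball clean (Lemma~\ref{lem:grow}).
\item[Step 3.] A clean ball cannot reach radius $2d$, so the process ends after $2d+1$ rounds.
\end{enumerate}
Both lemmas use induction on $k$: deleting the closed neighborhood of an obstacle lowers $k$ by one. Step 1 ensures that in Step 2 such a deletion affects only boundedly many components.

\subsection{Obstacles}

An obstacle is \emph{small} if it has at most $h$ vertices.

\begin{lemma}\label{lem:small}
Every obstacle contains a small obstacle. Consequently, there are at most $k$ pairwise anticomplete obstacles.
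\end{lemma}

\begin{proof}
Let $Q$ be an obstacle and let $b\in Q\cap B$. Start with $R=J=\{b\}$. While $|J|\le d$ and $Q\not\subseteq N[J]$, choose an edge $yz$ of $Q$ with $y\in N[J]$ and $z\notin N[J]$; add $z$ to $J$, and add $y,z$ to $R$. The set $J$ stays independent and $R$ stays connected. If $|J|$ reaches $d+1$, then $R$ is an obstacle with at most $2d+1$ vertices. Otherwise $|R|\le2d-1$ and $J$ dominates $Q$. Adding $d+1$ independent vertices of $Q$ to $R$ then gives a small obstacle.
\end{proof}

Tur\'an's theorem now gives the following.

\begin{lemma}\label{lem:count}
If a list of $m$ obstacles has at most $am$ touching pairs, then $m\le(2a+1)k$.
\end{lemma}

\subsection{Pruning a ball}

We first treat independent sets.

\begin{lemma}\label{lem:prune-ind}
Let $A$ be clean and let $K$ be independent. There is $S\subseteq A\cup K$ with $|S|\le kh(d+1)$ such that $(A\setminus N[S])^B\cup K$ is clean.
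\end{lemma}

\begin{proof}
We use induction on $k$ and then on $|K|$. If $k=0$ or $K=\emptyset$, take $S=\emptyset$. Otherwise choose $v\in K$, let $S_0$ work for $K\setminus\{v\}$, and put
\[
Y=(A\setminus N[S_0])^B\cup(K\setminus\{v\}).
\]
If $Y\cup\{v\}$ is clean, then $S_0$ works for $K$. So suppose that it contains a small obstacle $\tau$; necessarily $v\in\tau\setminus Y$.

Each component of $Y$ either meets $B$ or is a single vertex of $K$, so each is narrow. Let $U$ be the union of the at most $h-1$ components of $Y$ that meet $\tau$. Put $E=(K\cap U)\cup\{v\}$, so that $|E|\le hd$. A vertex of $K\setminus\{v\}$ in $N[\tau\setminus\{v\}]$ belongs to $U$, and no vertex of $K$ has a neighbor in $E$. Hence $K'=K\setminus E$ lies in $G'=G-N[\tau\cup E]$.

The graph $G'$ has at most $k-1$ pairwise anticomplete obstacles. Apply induction in $G'$ to $A'=A\cap V(G')$ and $K'$, obtaining $S'$. Let $S=S'\cup\tau\cup E$. Then
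\[
(A\setminus N[S])^B\cup K=\bigl((A'\setminus N[S'])^B\cup K'\bigr)\cup E.
\]
The set in large parentheses is clean, and $E$ is independent and anticomplete to it.
\end{proof}

For $Y\subseteq V(G)$, let $A_j(Y)$ be the set of vertices at distance at most $j$ from $B\cap Y$ in $G[Y]$. In particular, $A_{-1}(Y)=\emptyset$.

\begin{lemma}\label{lem:prune}
Let $j\ge-1$, suppose that $A=A_j(Y)$ is clean, and let $F\subseteq Y$ be sparse. There is a set $D$ such that
\begin{enumerate}
\item $D$ is a union of $O(k)$ sets, each of which is a single vertex, a component of $A$, or of the form $A\cap N[u]$;
\item $|D\cap F|=O(k)$; and
\item $(A\setminus D)^B\cup(F\setminus D)$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $A$ meets $B$, so it is narrow and contains at most $(r+1)d$ vertices of $F$. We build $D$ in three rounds.

\smallskip\noindent\emph{Round 1.}
A \emph{fan} consists of a vertex $z\in F\setminus A$ and neighbors $f_0,\dots,f_d\in F\cap A$ of $z$ in distinct components of $A$. Take a maximal family of fans with distinct vertices $z$ and no component of $A$ in common. Let $m$ be its size.

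Extend each fan to an obstacle by adding a shortest path from $f_0$ to $B$ in $G[Y]$. This path stays in the component of $A$ containing $f_0$. Its vertices other than $f_0$ lie in $A_{j-1}(Y)$, so they have no neighbors in $Y\setminus A$. Thus the obstacles are disjoint, and every edge between two of them joins vertices of the fans. There are at most $r(d+2)m$ such edges, so $m=O(k)$ by Lemma~\ref{lem:count}.

Let $D_1$ consist of the vertices $z$ and the components of $A$ used by the family. Put $F^1=F\setminus D_1$. By maximality, each vertex of $F^1\setminus A$ has neighbors from $F^1$ in at most $d$ components of $A$. Consequently,
\begin{equation}\label{eq:few}
|F^1\cap A\cap N[u]|\le(r+1)d^2\qquad\text{for every }u\in A\cup F^1.
\end{equation}

\smallskip\noindent\emph{Round 2.}
Partition $F^1$ into independent sets $K_0,\dots,K_r$. Apply Lemma~\ref{lem:prune-ind} to $A$ and each $K_i$, obtaining $S_i\subseteq A\cup K_i$. Let $D_2$ be the union of $D_1$ and the sets $A\cap N[S_i]$. By~\eqref{eq:few}, $|D_2\cap F|=O(k)$.

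Put $A'=(A\setminus D_2)^B$ and $F'=F\setminus D_2$. Each set $A'\cup K_i$ is clean, and every component of $A'$ meets $B$. Hence each vertex of $F'\setminus A$ has neighbors in at most $d$ components of $A'$.

\smallskip\noindent\emph{Round 3.}
Take a maximal family of disjoint small obstacles in $A'\cup F'$ such that no component of $A$ meets two of them. Let $m$ be its size. An edge between two of these obstacles cannot have both ends in $A$. So it has both ends in $F'$, or it joins $F'\setminus A$ to $A'$. Edges of the first kind account for at most $rhm$ touching pairs. By Round 2, edges of the second kind account for at most $dhm$. Thus $m=O(k)$.

Obtain $D$ from $D_2$ by adding these obstacles and all components of $A$ that they meet. Conditions (1) and (2) hold. A small obstacle in $(A\setminus D)^B\cup(F\setminus D)$ would extend the family, so (3) follows from Lemma~\ref{lem:small}.
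\end{proof}

\subsection{Adding a layer}

\begin{lemma}\label{lem:grow}
Let $A=A^B$ be clean. Let $L$ be disjoint from $A$, and suppose that each vertex of $L$ lies in $B$ or has a neighbor in $A$. In time $n^{O(k+1)}$ one can compute a family $\mathcal M$ of subsets of $L$ such that
\begin{enumerate}
\item $A\cup M$ is clean for every $M\in\mathcal M$; and
\item if $K\subseteq L$ is sparse and $A\cup K$ is clean, then $K\subseteq M$ for some $M\in\mathcal M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. Write $L=\{v_1,\dots,v_\ell\}$ and $L_i=\{v_1,\dots,v_i\}$, and put $q=(r+1)hd^2$.

A \emph{seed} is either the pair $(0,\emptyset)$ or a pair $(i,M'\cup E)$ obtained as follows. Choose $i\le\ell$ and a small obstacle $\tau$. Choose a clean set $Q$ that consists of at most $q$ components of $A$ and a set $E$ of at most $q$ vertices of $L_i$, such that $A\setminus Q$ is anticomplete to $\tau\cup Q$. Let $M'$ be a member of the family computed recursively for
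\[
G'=G-N[\tau\cup Q],\qquad A'=A\setminus Q,\qquad L'=L_i\cap V(G').
\]
The recursion applies with $k-1$ in place of $k$. Indeed, $A'$ is a union of components of $A$ and lies in $G'$, and a vertex of $L'$ has no neighbor in $Q$. The set $A\cup M'\cup E$ is clean, being the union of the anticomplete clean sets $A'\cup M'$ and $Q$.

From a seed $(i,M)$, scan $v_{i+1},\dots,v_\ell$, adding a vertex to $M$ whenever $A\cup M$ stays clean. Let $\mathcal M$ consist of the results. Condition (1) and the running time are immediate.

For (2), put $K_j=K\cap L_j$. We show by induction on $j$ that there is a seed $(i,\cdot)$ with $i\le j$ whose scan contains $K_j$ once $v_j$ has been processed. The seed $(0,\emptyset)$ handles $j=0$. Let $M\supseteq K_{j-1}$ be the set produced for $j-1$, and write $v=v_j$. The same seed works for $j$ unless $v\in K$ and $v$ is rejected. In that case $A\cup M\cup\{v\}$ contains a small obstacle $\tau$ with $v\in\tau$.

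All components of $A\cup M$, and all components of $A\cup K_j$, meet $B$. Hence they are narrow. Let $U$ be the union of the components of $A\cup M$ that meet $\tau$, so that $\alpha(U)\le(h-1)d$. Let $Q$ be the union of the components of $A\cup K_j$ that meet $N[\tau]$.

A vertex of $A\cup K_j$ in $N[\tau]$ lies in $N[v]$ or in $U$, because $K_j\setminus\{v\}\subseteq M$. So $Q$ has at most $1+\alpha(U)\le hd$ components, and $\alpha(Q)\le hd^2$. It therefore consists of at most $q$ components of $A$ and the set $E=Q\cap K_j$ of at most $q$ vertices.

By the choice of $Q$, the clean set $(A\cup K_j)\setminus Q$ is anticomplete to $\tau\cup Q$. So $j$, $\tau$, and $Q$ are a valid choice in the definition of a seed. By induction on $k$, some $M'$ in the corresponding family contains $K_j\setminus Q$. The seed $(j,M'\cup E)$ contains $K_j$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:containers}}

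We construct families $\mathcal Y_{-1},\dots,\mathcal Y_{2d}$ such that $A_j(Y)$ is clean for every $Y\in\mathcal Y_j$, and every sparse set has all but $O(k)$ of its vertices in some member of $\mathcal Y_j$. Start with $\mathcal Y_{-1}=\{V(G)\}$.

Let $Y\in\mathcal Y_j$ and $A=A_j(Y)$. For each of the $n^{O(k)}$ sets $D$ of the form in Lemma~\ref{lem:prune}(1), put
\[
Y'=Y\setminus D,\qquad A'=A_j(Y'),\qquad L=A_{j+1}(Y')\setminus A'.
\]
Deleting vertices does not decrease distances, so $A'\subseteq(A\setminus D)^B$. Apply Lemma~\ref{lem:grow} to $A'$ and $L$. For each resulting $M$, add $Y'\setminus(L\setminus M)$ to $\mathcal Y_{j+1}$. The ball of radius $j+1$ in this set is contained in $A'\cup M$, so it is clean.

Now let $F\subseteq Y$ be sparse, and take $D$ from Lemma~\ref{lem:prune}. Then $A'\cup(F\setminus D)$ is clean, so some $M$ contains $(F\setminus D)\cap L$. The corresponding member of $\mathcal Y_{j+1}$ contains $F\setminus D$. Thus each round loses only $O(k)$ vertices of $F$.

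Finally, let $Y\in\mathcal Y_{2d}$. No vertex of $Y$ is at distance exactly $2d$ from $B\cap Y$, since a shortest path from it to $B$ would be an obstacle in $A_{2d}(Y)$. Hence $Y^B=A_{2d}(Y)$, and $Y$ is clean. Take $\mathcal Y=\mathcal Y_{2d}$. \qed

\section{Sparse induced subgraphs in polynomial time}\label{sec:algorithm}

This section proves Theorem~\ref{thm:main}. Compute a tree decomposition $(T,\beta)$ using Lemma~\ref{lem:compute}, root it, and replace $k$ by $8k$. The terms of Section~\ref{sec:containers} will be used with $B$ equal to a bag.

Scale the weights to integers, and replace the weight $w(v_i)$ of the $i$-th vertex by $2^nw(v_i)+2^{i-1}$. Distinct sets now have distinct weights, and the unique new optimum is optimal for the original weights.

\subsection{Independent sets}
Let $K$ be the heaviest independent set, and let $B=\beta(x)$. Apply Theorem~\ref{thm:containers} with $r=0$, and guess $Y\in\mathcal Y$ together with the set $E=K\setminus Y$ of size $O(k)$. The set $Z=(Y\setminus N[E])^B$ is anticomplete to $K\setminus Z$. So $K\cap Z$ is the heaviest independent set of $Z$, and it can be found by brute force in each narrow component of $Z$. This determines $K\cap B$.

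We obtain a list of $n^{O(k)}$ independent subsets of $\beta(x)$ that includes $K\cap\beta(x)$. As in~\cite{Yolov}, dynamic programming selects one set from each list, agreeing on the intersections of adjacent bags, so that the union is as heavy as possible. Any such union is independent because every edge lies in a bag, and $K$ is one of them. This proves the statement about \MWIS.

\subsection{Hubs and clusters}
We turn to the general problem; from now on, constants may also depend on $k$ and $\psi$. Having treewidth at most $r$ is defined by finitely many forbidden minors, so it is expressible in $\CMSO$. Let $\varphi$ be the conjunction of this property with $\psi$. Assume that some set satisfies $\varphi$, and let $F$ be the heaviest one.

Following the approach of~\cite{Lima,BFK}, we split $F$ into a part that meets each bag in few vertices and a part with small components. Put $s=(r+1)d+1$. No set of $s$ vertices of $F$ is narrow.

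\begin{lemma}\label{lem:hubs}
There is a set $H\subseteq F$ of \emph{hubs} with the following properties. Every component of $F\setminus H$, called a \emph{cluster}, has fewer than $s$ vertices. For every node $x$, only $O(1)$ hubs lie in $\beta(x)$ or have a neighbor in a cluster that meets $\beta(x)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of degree greater than $r+s$ in $G[F]$. Choose a maximal family of disjoint connected $s$-element subsets of $F\setminus Z$. Let $H$ be the union of $Z$ and these sets. By maximality, clusters have fewer than $s$ vertices.

Orient $G[F]$ with out-degrees at most $r$. For $v\in Z$, let $N_v$ consist of $v$ and $s$ of its in-neighbors. For any other hub $v$, let $N_v$ be the chosen set containing it. Each $N_v$ is connected and not narrow, and each vertex lies in at most $1+r+s$ of the sets $N_v$.

Consider the $m$ hubs in question for a node $x$. For each such $v$, let $\tau_v$ be $N_v$ together with, if $v\notin\beta(x)$, an adjacent cluster meeting $\beta(x)$. This is an obstacle with at most $2s$ vertices. A cluster has at most $s(r+s)$ neighbors in $F$, so every vertex lies in $O(1)$ of the sets $\tau_v$. Their union has $O(m)$ vertices and $O(m)$ edges. Hence there are $O(m)$ touching pairs, and Lemma~\ref{lem:count} gives $m=O(1)$.
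\end{proof}

Let $R_x$ be the union of the clusters meeting $\beta(x)$. Let $H_x$ be the set of hubs that lie in $\beta(x)$ or have a neighbor in $R_x$. Then $R_x=(F\setminus H_x)^{\beta(x)}$.

\subsection{Listing the solution near a bag}

The set $R_x$ may be large. The containers and the optimality of $F$ nevertheless leave few possibilities for it.

\begin{lemma}\label{lem:list}
For each node $x$, one can compute in polynomial time a list of pairs that includes $(H_x,R_x)$.
\end{lemma}

\begin{proof}
Put $B=\beta(x)$. Using Theorem~\ref{thm:containers}, guess a clean set $Y$ and the set $E=F\setminus Y$, with $|E|=O(1)$. Let $Q_1,\dots,Q_m$ be the components of $Y$ meeting $B$, and put $F_i=F\cap Q_i$.

A \emph{piece} is a subset of some $Q_i$ with fewer than $s$ vertices; each $F_i$ is a piece. The \emph{kind} of a piece $P$ is the isomorphism class of $G[P\cup E]$ with $E$ fixed pointwise. The number $\kappa$ of kinds is bounded.

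Each $Q_i$ is anticomplete to $Y\setminus Q_i$. So if we replace each $F_i$ by a piece $P_i\subseteq Q_i$, the resulting induced subgraph is obtained by gluing the graphs $G[P_i\cup E]$ to $G[F\setminus Y^B]$ along $E$. Under this gluing, the types for $\varphi$ form a finite commutative semigroup. Hence there is a constant $p\ge1$ such that $a^{t+p}=a^t$ for every type $a$ and every $t\ge p$.

Call a kind \emph{frequent} if at least $2p$ of the sets $F_i$ have that kind. Whenever $Q_i$ contains a piece of frequent kind, let $P_i$ be the heaviest one. Call $i$ \emph{exceptional} if the kind of $F_i$ is not frequent or $F_i\ne P_i$.

We claim that there are at most $2p\kappa+p\kappa^2$ exceptional indices. At most $2p\kappa$ indices have a kind that is not frequent. If the claim fails, there are therefore frequent kinds $\theta,\theta'$ and $p$ indices $i$ for which $F_i\ne P_i$, the kind of $F_i$ is $\theta$, and the kind of $P_i$ is $\theta'$. Replace $F_i$ by $P_i$ for these indices. Every multiplicity that changes does so by $p$ and remains at least $p$. So the type is unchanged and $\varphi$ still holds. But the weight increases, a contradiction.

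Now guess the frequent kinds, the exceptional indices, and their sets $F_i$. This determines $Z=F\cap Y^B$. Guess also $H_x$. The set $(Z\setminus H_x)^B$ is contained in $R_x$, and it contains every cluster in $R_x$ that avoids $E$. So it misses at most $s|E|$ vertices of $R_x$, and we guess these as well. There are polynomially many guesses in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to combine the lists. Let $c$ be the bound from Lemma~\ref{lem:hubs}. A \emph{state} at $x$ is a pair $(H',R')$ of disjoint sets from the list of $x$ such that
\begin{itemize}
\item each component of $R'$ meets $\beta(x)$ and has fewer than $s$ vertices; and
\item $|H'|\le c$, and each vertex of $H'$ lies in $\beta(x)$ or has a neighbor in $R'$.
\end{itemize}
Its \emph{restriction} to an adjacent node $y$ is the pair $(H'',R'')$, where $R''$ is the union of the components of $R'$ meeting $\beta(y)$, and $H''$ consists of the vertices of $H'$ that lie in $\beta(y)$ or have a neighbor in $R''$. A \emph{system} assigns a state to every node so that, for each edge $xy$ of $T$, the restrictions of the two states to each other's node coincide.

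The pairs $(H_x,R_x)$ form a system. For an edge $xy$, both sets $R''$ are the union of the clusters meeting both bags. Both sets $H''$ consist of the hubs that lie in both bags or have a neighbor in $R''$. To see this, suppose that $v\in H_x$ lies in $\beta(y)\setminus\beta(x)$. It has a neighbor in a cluster $C$ meeting $\beta(x)$. The subtrees $T_C$ and $T_{\{v\}}$ intersect, so $C$ also meets $\beta(y)$.

Conversely, consider any system $(H'_x,R'_x)_{x\in V(T)}$, and let $F'$ be the union of all its sets. Call the vertices of the sets $H'_x$ hubs, and the components of the sets $R'_x$ clusters. Propagating along the edges of $T$ gives two facts.
\begin{enumerate}
\item A cluster $C$ is a component of $R'_y$ exactly for $y\in T_C$.
\item A hub $v$ belongs to $H'_y$ exactly for $y$ in the union of $T_{\{v\}}$ and the subtrees $T_C$ of the clusters $C$ adjacent to $v$. This union is a subtree.
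\end{enumerate}
For (2), membership of $v$ propagates along each of the listed subtrees, and each of them meets $T_{\{v\}}$.

Looking at a bag that contains a given vertex or edge of $G[F']$, we see the following. No hub lies in a cluster, distinct clusters are anticomplete, and any two adjacent hubs lie in a common set $H'_x$. So the sets $H'_x$ become a tree decomposition of $G[F']$ once we attach, for each cluster $C$, a leaf with bag $C\cup H'_x$ at the top node $x$ of $T_C$. Its bags have fewer than $c+s$ vertices.

We can therefore evaluate types bottom-up, using Lemma~\ref{lem:types}. The partial solution at $x$ consists of the sets $H'_y$ for $y$ in the subtree rooted at $x$ and the clusters attached in that subtree. Its boundary is $H'_x$. For each state at $x$ and each type, store the heaviest partial solution. To compute the table, process the children one at a time, trying all their entries with matching restrictions, and then glue the clusters attached at $x$. Shared boundary vertices are counted once in the weight.

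Replacing a partial system by another with the same top state again gives a system. If the types also agree, the final type is unchanged. So the procedure finds the heaviest union of a system that satisfies $\varphi$, or reports that there is none. Since $F$ is such a union, the output is $F$. The tables have polynomial size, which completes the proof. \qed

\section{Longer paths}

We prove Theorem~\ref{thm:paths} by combining the cleaning step of~\cite{NR1} with the path-counting potential of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR21}, which simplifies the algorithm of Gartland and Lokshtanov~\cite{GL}. A cleaned graph may still contain long induced paths. The point is to count only paths that are forced to cross a separator made of bags.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Compute a decomposition by Lemma~\ref{lem:compute}. We solve the problem recursively on connected sets $X$. Let $m=|X|\ge2$. Apply Lemma~\ref{lem:bag} to $X$, then to each of the at most three remaining components larger than $m/4$, and then to each of the at most seven larger than $m/8$. This gives a union $B$ of at most eleven bags such that every component of $X\setminus B$ has at most $m/8$ vertices. Moreover, $\pi_{P_t}(G,B)\le88k$.

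Maintain a set $F\subseteq X$ of undecided vertices, initially $X$. \emph{Branching} on $x\in F$ means either deleting $x$, or putting $x$ into the solution and deleting $N[x]$. Call the second option a \emph{success}. We branch until every component of $F$ has at most $m/2$ vertices, and then recurse on the components. It suffices to ensure $O(\log m)$ successes on each branch. The branching tree then has $m^{O(\log m)}$ leaves, and the recursion has depth $O(\log n)$.

\smallskip\noindent\emph{Phase 1.}
Suppose that $F$ contains an induced $P_t$ meeting $B$, say $P$. Let $\Omega$ be the set of largest collections of pairwise anticomplete such paths in $F$. Every member of $\Omega$ meets $N[P]$. So some $x\in P$ is such that $N[x]$ meets at least $|\Omega|/t$ members. Branch on $x$. The size of a largest collection takes at most $88k$ positive values. While it stays the same, $|\Omega|\le m^{88kt}$ never increases, and each success multiplies it by at most $1-1/t$. So this phase has $O(\log m)$ successes.

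\smallskip\noindent\emph{Phase 2.}
Now every induced path in $F$ that meets $B$ has fewer than $t$ vertices. Consider the ordered pairs $(u,v)\in X^2$ that do not lie in a common component of $X\setminus B$. Let $p_{uv}$ be the number of induced $u$--$v$ paths in $F$. All these paths meet $B$, so the potential
\[
\Phi=\sum_{(u,v)}\ln(1+p_{uv})
\]
is computable in polynomial time and is $O(m^2\log m)$. It never increases.

Suppose that a component $D$ of $F$ has more than $m/2$ vertices. Then $D$ meets $B$. Take the path $P$ from Lemma~\ref{lem:gyarfas} starting in $D\cap B$; it has fewer than $t$ vertices. Among the pairs in $D^2$, at most $|D|^2/2$ lie in a common component of $D\setminus N[P]$. At most $|D|m/8\le|D|^2/4$ lie in a common component of $X\setminus B$.

For each of the at least $m^2/16$ other pairs, $p_{uv}\ge1$ and all counted paths meet $N[P]$. So there is $x\in P$ such that, for at least $m^2/(16t)$ pairs, $N[x]$ meets at least a $1/t$ fraction of these paths. Deleting $N[x]$ multiplies each corresponding $1+p_{uv}$ by at most $1-1/(2t)$. Hence it lowers $\Phi$ by at least $m^2/(32t^2)$. Branching on such a vertex gives $O(\log m)$ successes in this phase too.
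\end{proof}

\section{Hardness}

\subsection{Graphs other than paths}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $J$ be a graph on $\{1,\dots,p\}$, where $p\ge2$. We build a graph $G$ with \emph{columns} $C_j=C_j^+\cup C_j^-$ for $j\le p$, where $C_j^+$ is complete to $C_j^-$. Put a vertex $y_j$ into $C_j^-$. For each edge $e=ij$ of $J$ with $i<j$, add a \emph{row} with the cells
\[
\{e_i^+\},\ \{e_{i+1}^+,e_{i+1}^-\},\ \dots,\ \{e_{j-1}^+,e_{j-1}^-\},\ \{e_j^+\},
\]
where $e_l^\pm\in C_l^\pm$. If $j-i$ is even, insert a further cell $\{z_e\}$ after the first one, and put $z_e$ into a set $Z_i$. Make consecutive cells of a row complete to each other. The row has an even number $2m_e$ of inner cells.

An independent set uses at most one side of each column. For $S\subseteq V(J)$, keep $C_j^+$ for $j\in S$, keep $C_j^-$ for $j\notin S$, and keep all vertices $z_e$. What remains consists of $p-|S|$ isolated vertices $y_j$ and, for each edge $e$, a path on $2m_e+|e\cap S|$ vertices. Its independence number is
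\[
p-|S|+\sum_e m_e+|\{e:e\cap S\ne\emptyset\}|.
\]
Some vertex cover $S$ attains the maximum, since adding an end of an uncovered edge never lowers this value. So $\alpha(G)=\alpha(J)+|E(J)|+\sum_em_e$.

The sets $C_l\cup Z_l\cup C_{l+1}$ form a path decomposition of $G$. A connected set that does not meet both sides of any column induces a path. So each connected set that is not a path meets both sides of some column, and hence dominates that column.

Suppose that $U_1,U_2,U_3$ are pairwise anticomplete sets of this kind, with such columns $j_1,j_2,j_3$. Each set avoids the columns of the other two, so we may assume $j_1<j_2<j_3$. Being connected, $U_1$ lies strictly to the left of $C_{j_2}$, and $U_3$ lies strictly to its right. No bag meets both.
\end{proof}

\subsection{List coloring}

\begin{proof}[Proof of Proposition~\ref{prop:coloring}]
We reduce from 3-\textsc{SAT}, with colors taken modulo $4$. Create \emph{special} vertices $s_1,s_2,\dots$, first one for each variable and then one for each clause. A variable has the list $\{1,2\}$, where $2$ means true. A clause has the list $\{2,3,0\}$. The other vertices are arranged in columns. A vertex in column $j$ has the list $\{j,j+1\}$, whose colors we call \emph{low} and \emph{high}.

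Suppose that the $i$-th literal of clause $s_b$ uses the variable $s_a$. Add a path, called a \emph{wire}, with one vertex in each of a run of consecutive columns. It starts in column $4a+1$ if the literal is positive and in column $4a+2$ otherwise. It ends in column $4b+i$. Join its first vertex to $s_a$ and its last vertex to $s_b$. Finally, make each column $j$ complete to column $j+2$. These last edges join vertices with disjoint lists, so they impose no constraint.

A false literal forces its whole wire to be high, which forbids color $i+1$ at $s_b$. So every list coloring gives a satisfying assignment. Conversely, given a satisfying assignment, choose a true literal in each clause. Color its wire low, and give the clause the color $i+1$, where $i$ is the position of that literal. Color all other wires high, except that the first vertex is low when the literal is true. This is a proper list coloring.

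Let block $a$ consist of $s_a$ and the columns $4a+1,\dots,4a+4$. Unions of two consecutive blocks form a path decomposition. Any induced $P_3$ meeting a given bag lies within the same six blocks. It contains one of their at most six special vertices, or it meets columns $j$ and $j+2$ for one of at most $24$ values of $j$. Two such paths with the same special vertex or the same $j$ touch. So the $P_3$-packing number is at most $30$.
\end{proof}

\end{document}
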